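# The Erdős–Sós theorem by one greedy scan

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph of average degree $d>k-1$ contains every tree with $k$ edges. The proof reads the vertices of the graph once, in some order, and embeds the tree greedily. It uses one lemma, which is proved by deleting one vertex. It also shows that a random scan succeeds with probability at least $1-(k-1)/d$. The same argument gives the versions for antidirected trees and for tight trees in hypergraphs.

## 1. Introduction

Erdős and Sós conjectured the following (see [5]).

**Theorem 1.** *Let $T$ be a tree with $k\ge1$ edges. If a graph $G$ with $n$ vertices and $m$ edges contains no copy of $T$, then $2m\le (k-1)n$.*

### Previous proofs

Theorem 1 was proved in 2026 by GPT-6 Astra [1, Appendix B.4], by counting orderings of $V(G)$. Wood [10] and Cummings [4] wrote expositions. The simplest proofs I know are those of Riordan and Scott [8] and Frederickson [6].

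The extension to antidirected trees, conjectured in [2], was proved in [8], in [9], and by GPT-6 Astra (see [6]). Kalai's conjecture on tight trees was proved by GPT-6 Astra (see [7]). Frederickson [6] sketched a common generalization of the two. He also determined the extremal hypergraphs, the case of graphs being due to [8].

All these proofs of Theorem 1 follow one plan. They count pairs consisting of an ordering and a marked edge such that a rooted tree has a copy within the interval spanned by that edge. They then induct over rooted trees, using two separate mechanisms:

1. A rearrangement of the ordering moves the root across an edge.
2. The tree is split at the root. A second rearrangement relocates the shortest block that contains one part, so that copies of the two parts can be glued disjointly.

### What is new

The proof in Section 2 uses neither mechanism. The tree is fixed throughout and is embedded leaf by leaf, as in the textbook argument for minimum degree. It is never split, rerooted or glued, and no ordering is rearranged. The induction is on the number of vertices of the host graph, and its step deletes a single vertex.

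The proof also gives an algorithmic statement that I have not seen before: plain greedy embedding, run on a random ordering that starts with an edge, finds $T$ with probability at least $1-(k-1)/d$ (Corollary 3).

Section 2 is the entire proof of Theorem 1. Sections 3–5 give the corollary and recover the other theorems of [6]. No outside result is used.

### Borrowed ideas

Counting orderings of the host graph comes from Astra's proof, and Mubayi and Verstraëte [7] point to an earlier argument of Perles in the same spirit. Adding a universal vertex is a standard device. Lemma 2 can be seen as an injective counterpart of a familiar fact: a stationary tree-indexed random walk sends each tree edge to a uniformly random host edge (see, for example, [3]).

## 2. The proof

List the vertices of $T$ as $t_0,t_1,\dots,t_k$ so that each $t_i$ with $i\ge1$ has exactly one earlier neighbour, its *parent*.

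Call an ordering of the vertices of a graph *admissible* if its first two vertices are adjacent. We *scan* such an ordering by reading it once from left to right:

> Put $t_0$ and $t_1$ on the first two vertices. For $i=2,\dots,k$, read on until you meet a vertex adjacent to the image of the parent of $t_i$, and put $t_i$ there.

Skipped vertices are never revisited. The scan either embeds $T$ or runs out of vertices with only part of $T$ placed. The lemma counts scans of both kinds.

**Lemma 2.** *Let $G$ be any graph on $n$ vertices, let $ab\in E(T)$, and let $uw\in E(G)$. At most $(n-2)!$ admissible orderings put $a$ on $u$ and $b$ on $w$.*

*Proof.* We use induction on $n$, the case $n=2$ being clear. By symmetry, assume that $a$ is the parent of $b=t_i$. If $i=1$, the ordering must begin with $u,w$, and we are done. So let $i\ge2$, and fix a neighbour $c$ of $a$ among $t_0,\dots,t_{i-1}$.

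Given an ordering that puts $a$ on $u$ and $b$ on $w$, **delete the vertex $z$ that immediately follows the image of $t_{i-1}$.** The result is an admissible ordering of $G-z$ that places $t_0,\dots,t_{i-1}$ as before. Together with $z$ it determines the original ordering: reinsert $z$ just after the image of $t_{i-1}$.

* If $z$ is not adjacent to $u$, then $z$ was skipped, so the shorter ordering still puts $a$ on $u$ and $b$ on $w$. There are $n-1-\deg u$ choices for $z$.
* If $z$ is adjacent to $u$, then $z=w$. The shorter ordering puts $a$ on $u$ and $c$ on some neighbour $v\ne w$ of $u$. There are $\deg u-1$ choices for $v$.

That makes $n-2$ choices in all. By induction, each accounts for at most $(n-3)!$ orderings. ∎

*Proof of Theorem 1.* Add to $G$ a new vertex $\infty$ adjacent to every vertex. The new graph has $2m\,(n-1)!$ orderings that begin with an edge of $G$. Scan any one of them.

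Since $G$ contains no copy of $T$, the scan reaches $\infty$, and it cannot skip $\infty$. So it puts one of the $k-1$ vertices $t_2,\dots,t_k$ on $\infty$, and the parent of that vertex on one of the $n$ vertices of $G$. By Lemma 2, applied to the new graph, each of these $(k-1)n$ possibilities occurs for at most $(n-1)!$ orderings. Hence
$$2m\,(n-1)!\le (k-1)\,n\,(n-1)!.\qquad ∎$$

## 3. The success probability

**Corollary 3.** *Let $G$ have average degree $d>0$, and let $T$ be a tree with $k\ge1$ edges. The scan of a uniformly random admissible ordering of $G$ fails to embed $T$ with probability at most $(k-1)/d$.*

*Proof.* Suppose that $q$ of the $2m\,(n-2)!$ admissible orderings fail. Insert $\infty$ into a failing ordering at any of the $n-1$ places after the second vertex. The scan of the new ordering reaches $\infty$, and therefore uses it. The count above gives $q(n-1)\le(k-1)\,n\,(n-1)!$, so
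$$\frac{q}{2m\,(n-2)!}\le\frac{(k-1)n}{2m}=\frac{k-1}{d}.\qquad ∎$$

A scan makes at most $n-2$ adjacency tests. If $d>k-1$, then $2m-(k-1)n\ge1$, so a scan succeeds with probability at least $1/(2m)$. Repeating it therefore finds $T$ in expected polynomial time, even when $T$ is part of the input.

The bound is asymptotically sharp for every tree. Let $G$ be a disjoint union of copies of $K_k$ and one larger clique with $s=\Theta(\sqrt n)$ vertices. The scan fails exactly when it starts in a small clique, which has probability $(1-s/n)(k-1)/d$.

## 4. Digraphs and hypergraphs

Fix $r\ge2$. An *$r$-digraph* $H$ is a set of ordered $r$-tuples of distinct vertices from a finite vertex set. Let $\partial_jH$ be the set of $(r-1)$-tuples obtained by deleting the $j$th entry from members of $H$.

An *ordered tight tree* is an $r$-digraph $T=\{e_1,\dots,e_k\}$, without isolated vertices, built as follows. Each $e_i$ with $i\ge2$ is obtained from an earlier tuple $e_{p(i)}$ by replacing the entry in some position $j(i)$ with a new vertex $t_i$. A *copy* of $T$ in $H$ is an injection of vertices that takes each $e_i$, entry by entry, to a member of $H$.

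**Theorem 4.** *If an $r$-digraph $H$ contains no copy of the ordered tight tree $T$, then*
$$|H|\le\sum_{i=2}^k|\partial_{j(i)}H|.$$

*Proof.* Call a vertex ordering *admissible* if its first $r$ vertices, in order, form a member of $H$. The scan puts $e_1$ there. For $i=2,\dots,k$, it puts $t_i$ on the next vertex that makes the image of $e_i$ a member of $H$.

*Claim. In any $r$-digraph $H$ on $n\ge r$ vertices, for each $i$ and each $f\in H$, at most $(n-r)!$ admissible orderings put $e_i$ on $f$.*

We induct on $n$. The claim is clear if $i=1$ or $n=r$. Otherwise, let $w$ be the entry of $f$ in position $j(i)$. For a vertex $x$ outside $f$, let $f_x$ be $f$ with $w$ replaced by $x$.

Given an ordering that puts $e_i$ on $f$, delete the first vertex $z$ read after $e_1,\dots,e_{i-1}$ have been placed. As before, $z$ and the resulting admissible ordering of $H-z$ determine the original ordering.

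* If $z\ne w$, then $z$ lies outside $f$ and was skipped. So $f_z\notin H$, and the shorter ordering still puts $e_i$ on $f$.
* If $z=w$, then the shorter ordering puts $e_{p(i)}$ on some $f_x\in H$ with $x$ outside $f$.

By induction, each of the $n-r$ vertices $x$ outside $f$ accounts for at most $(n-r-1)!$ orderings. These are of the first kind if $f_x\notin H$, and of the second kind if $f_x\in H$. This proves the claim.

Now let $H$ be nonempty and contain no copy of $T$. Add a vertex $\infty$ and all $r$-tuples of distinct vertices that contain it. There are $|H|\,(n+1-r)!$ orderings that begin with a member of $H$, and each puts some $t_i$ with $i\ge2$ on $\infty$. At that moment $e_{p(i)}$ already lies on a member of $H$. So the image of $e_i$ is a member of $\partial_{j(i)}H$ with $\infty$ inserted in position $j(i)$. By the claim, each choice of $i$ and of this member occurs for at most $(n+1-r)!$ orderings. Summing gives the theorem. ∎

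Recall that an $r$-uniform *tight tree* is built from one edge by repeatedly adding an edge that consists of a new vertex and $r-1$ vertices of an earlier edge. Theorem 4 has the following special cases.

**Antidirected trees.** An oriented tree in which every vertex is a source or a sink is an ordered tight tree with $r=2$. Since $|\partial_jH|\le n$, every digraph with more than $(k-1)n$ arcs contains every antidirected tree with $k$ arcs.

**Kalai's conjecture.** Let $T$ be a tight tree with $k$ edges, and let $H$ be an $r$-uniform hypergraph with no copy of $T$. Order the first edge of $T$ arbitrarily, and give each new vertex the position of the vertex it replaces. Replace each edge of $H$ by its $r!$ orderings. Theorem 4 gives
$$e(H)\le\frac{k-1}{r}\,|\partial H|\le\frac{k-1}{r}\binom n{r-1},\tag{1}$$
where $\partial H$ is the family of $(r-1)$-sets contained in an edge. This includes the shadow form stated in [7].

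**The common generalization** [6, Theorem 5.1]. Suppose the edges of a tight tree with $k$ edges are ordered so that each vertex always occupies the same position. The result is an ordered tight tree. It therefore lies in every $r$-digraph with more than $(k-1)(r-1)!\binom n{r-1}$ members.

## 5. The case of equality

For completeness, we also recover [6, Theorem 1.4]. Regularity comes directly from our count. The greedy argument that follows it is adapted from [6, 8].

**Theorem 5.** *Let $T$ be an $r$-uniform tight tree with $k$ edges. Let $H$ be an $r$-uniform hypergraph with $n\ge r$ vertices, exactly $\frac{k-1}{r}\binom n{r-1}$ edges, and no copy of $T$. Then every $(r-1)$-set of vertices lies in exactly $k-1$ edges of $H$.*

*Moreover, unless all edges of $T$ contain a common $(r-1)$-set, $H$ is a union of cliques on $k+r-2$ vertices, with every $(r-1)$-set in exactly one of these cliques.*

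*Proof.* The case $k=1$ is trivial, so let $k\ge2$. Put $T'=T-t_k$ and $F=e_k\setminus\{t_k\}$. For an $(r-1)$-set $S$, write $N(S)=\{x:S\cup\{x\}\in E(H)\}$. Since $H$ has no copy of $T$, every embedding $\varphi$ of $T'$ in $H$ satisfies
$$N(\varphi(F))\subseteq\varphi(V(T')\setminus F).\tag{2}$$
The right side has $k-1$ elements.

Equality holds throughout (1). Hence every $(r-1)$-set $S$ lies in $\partial H$, and every choice counted at the end of the proof of Theorem 4 occurs. Taking $i=k$ shows that $S=\varphi(F)$ for some embedding $\varphi$ of $T'$ in $H$. Thus $|N(S)|\le k-1$. The average of $|N(S)|$ is $k-1$, so $|N(S)|=k-1$ for all $S$. In particular, (2) is always an equality.

Now suppose that some edge of $T$ does not contain $F$. The edges of $T'$ are connected by intersections of size $r-1$, and $e_{p(k)}$ contains $F$. So $T'$ has edges $e=F\cup\{y\}$ and $e'\not\supseteq F$ with $|e\cap e'|=r-1$. Note that $y\in e'$.

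List the edges of $T'$, starting with $e,e'$, so that each after the first meets an earlier one in $r-1$ vertices. Each of these adds at most one new vertex, and hence exactly one, because $T'$ has $k+r-2$ vertices. Any embedding of $e,e'$ therefore extends greedily to $T'$: each step has $k-1$ candidates, of which at most $k-2$ are already used.

Let $f,f'$ be edges of $H$ sharing $r-1$ vertices, and let $v\in f\cap f'$. Embed $e,e'$ on $f,f'$ with $y$ on $v$, and extend to $T'$. Equality in (2) shows that $(f\cup f')\setminus\{v\}$ is an edge. As $v$ was arbitrary, $f\cup f'$ is a clique.

Finally, put $B(S)=S\cup N(S)$, a set of size $k+r-2$. Suppose that two $(r-1)$-sets $S,S'$ lie in a common edge $f$. For each $x\in B(S)\setminus f$, the set $f\cup\{x\}$ is a clique by the previous paragraph, so $x\in B(S')$. By symmetry, $B(S)=B(S')$. Exchanging one vertex at a time now gives $B(S')=B(S)$ for every $(r-1)$-subset $S'$ of $B(S)$. The distinct sets $B(S)$ are therefore the required cliques. ∎
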